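\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\DeclareMathOperator{\Ric}{Ric}

\title{A short proof of non-explosion of Brownian motion\\
under backwards super Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuwada and Philipowski showed that Brownian motion does not explode on a
complete manifold whose metric evolves under backwards super Ricci flow.
We give a short proof of their theorem, which compares the explosion
probability directly with the squared distance from a fixed point.

The only tool is an explicit upper barrier for the squared distance, namely the
energy of a family of curves. The cut locus, the heat kernel and parabolic
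regularity play no role, and the explosion probability need not be known to be
continuous.
\end{abstract}

\section{Brownian motion for an evolving metric}\label{setting}

Throughout, $(g(t))_{t\in[0,T]}$ is a smooth family of complete Riemannian
metrics on a manifold $M$ of dimension $d$, which we may take to be connected.
The $g(t)$-Brownian motion $X$ is the diffusion generated by
$\frac12\Delta_{g(t)}$; see \cite{act,coulibaly} for its construction on the
frame bundle. For $z=(s,x)\in[0,T]\times M$ we write $P^z$ and $E^z$ for
probability and expectation when $X$ starts from $x$ at time $s$. The explosion
time is denoted by $\zeta$, with $\zeta=\infty$ if the path exists on all of
$[s,T]$. If $\zeta\le T$, the path leaves every compact set before time
$\zeta$. Put
\[
Y_t:=(t,X_t),\qquad
\LL:=\frac{\partial}{\partial t}+\frac12\Delta_{g(t)},\qquad
p(z):=P^z[\zeta\le T].
\]
Thus $p$ is a Borel function with $0\le p\le1$ and $p(T,\cdot)=0$.

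We use two standard facts, valid for any diffusion with smooth coefficients,
explosive or not (see e.g.\ \cite[Chapter~1]{hsu}). Let $N$ be a compact subset
of $[0,T]\times M$, let $\partial N$ be its boundary relative to
$[0,T]\times M$, and let $z=(s,x)\in N$. The stopping time
\[
\sigma:=T\wedge\inf\{t\ge s \mid Y_t\in\partial N\}
\]
is smaller than $\zeta$, and $Y$ stays in $N$ up to time $\sigma$. The strong
Markov property gives
\begin{equation}\label{markov}
p(z)=E^z[p(Y_\sigma)],
\end{equation}
and It\^o's formula gives
\begin{equation}\label{ito}
E^z[h(Y_\sigma)]\le h(z)
\qquad\text{if $h$ is smooth near $N$ and $\LL h\le0$ on $N$.}
\end{equation}

\section{Main result}

Our aim is a short proof of \cite[Theorem~1]{kp}.

\begin{theorem}[Kuwada and Philipowski]\label{main}
Assume that
\begin{equation}\label{super}
\frac{\partial g}{\partial t}\le\Ric
\qquad\text{on }[0,T]\times M.
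\end{equation}
Then $P^z[\zeta\le T]=0$ for every $z\in[0,T]\times M$.
\end{theorem}

\begin{remark}
No curvature bound is assumed, and backwards Ricci flow is the case of equality
in \eqref{super}. Section~\ref{drift} adds a drift to the generator.
\end{remark}

Fix $o\in M$ and let $\rho(t,x)$ be the $g(t)$-distance from $o$ to $x$.
Hypothesis \eqref{super} enters only through the next statement, which holds at
every point, including $o$ and its cut points.

\begin{theorem}\label{barrier}
Assume \eqref{super}. There is a constant $C>0$ such that for every
$z_0\in[0,T]\times M$ one can find a smooth function $\EE$ on a neighbourhood
of $z_0$ with
\[
\EE\ge\rho^2,\qquad
\EE(z_0)=\rho(z_0)^2,\qquad
\LL\EE(z_0)<C\bigl(1+\rho(z_0)^2\bigr).
\]
\end{theorem}

\begin{remark}
Theorem~\ref{barrier} replaces both the It\^o formula for $\rho(t,X_t)$ and the
drift estimate of \cite{kp}. That It\^o formula is of interest in itself; we
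neither use nor recover it.
\end{remark}

\section{Relation to earlier work}

Theorem~\ref{main} was motivated by the contraction results of McCann and
Topping \cite{mt} and their pathwise version \cite{act2}, in which
non-explosion had been a hypothesis. The proof in \cite{kp} extends Kendall's
It\^o formula for the radial process \cite{kendall} to evolving metrics. This
requires a transition density, properties of the space-time cut locus and the
construction of a local time there. The non-explosion criteria of Cheng and
Thalmaier \cite[Section~2]{ct} rest on the same formula. Kuwada \cite{kuwada}
avoids the local time by proving the convergence of geodesic random walks, for
which he needs uniform estimates near the cut locus.

Closest to the present proof, and the shortest earlier one that we know, is the
argument given for Ricci flow by Huang and Peng \cite[Section~2.1]{hp1}. They
take the minimal heat kernel obtained by Dirichlet exhaustion. By parabolic
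regularity its loss of mass is a smooth solution of the heat equation,
continuous up to the initial time. They then apply a localised maximum
principle \cite[Proposition~2.1]{hp2}, which is proved with Perelman's distance
estimate, Calabi's trick and a cutoff function.

We too apply a maximum principle to the lost mass $p$. However, we use only the
mean value property \eqref{markov} and the bound $p\le 1$, so no parabolic
equation has to be solved and no regularity has to be proved. The distance
estimate and the treatment of the cut locus reduce to one computation with the
energy, and no cutoff function on $M$ is needed.

The ideas being combined are known. Upper barriers for the distance go back to
Calabi \cite{calabi}, and the variation fields in Section~\ref{sec:barrier} are
those of Perelman \cite[Lemma~8.3(a)]{perelman}. Lemma~\ref{compact} can be
found in \cite[Section~2]{kuwada}. Section~\ref{sec:main} is a form of
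Khas'minskii's Lyapunov test \cite{khas}. The way it uses a maximising sequence
and a strict test function is borrowed from the theory of viscosity solutions
in stochastic control; see \cite{fs}, and \cite{cesaroni} for non-smooth
Lyapunov functions. Apart from \eqref{markov}, \eqref{ito} and the Hopf--Rinow
theorem, what we need is proved below.

\section{Proof of Theorem~\ref{barrier}: Upper barriers for the squared distance}
\label{sec:barrier}

We begin with a consequence of completeness.

\begin{lemma}\label{compact}
For each $R\ge0$ the set $\{\rho\le R\}\subset[0,T]\times M$ is compact.
In particular, $\rho$ is lower semicontinuous.
\end{lemma}

\begin{proof}
Let $\rho(t_n,x_n)\le R$. Passing to a subsequence, assume $t_n\to t$. Fix
$R'>R$ and $\theta\in(R/R',1)$. The ball $B=\{\rho(t,\cdot)\le R'\}$ is
compact, so $g(t_n)\ge\theta^2g(t)$ on $B$ for large $n$. A curve from $o$ to a
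point outside $B$ contains an arc in $B$ of $g(t)$-length at least $R'$, so its
$g(t_n)$-length is at least $\theta R'>R$. Hence $x_n\in B$ for large $n$. As
$R'>R$ is arbitrary, a subsequence of $(x_n)$ converges to a point $x$ with
$\rho(t,x)\le R$.
\end{proof}

By the lemma there is $K\ge0$ with $\Ric\le Kg$ on $\{\rho\le1\}$. We prove
Theorem~\ref{barrier} with $C:=2d+K$.

Let $z_0=(t_0,x_0)$ and $\ell:=\rho(z_0)$. Geometric notions refer to $g(t_0)$
unless another metric is displayed. Take a minimising geodesic
$\gamma:[0,1]\to M$ from $o$ to $x_0$, so that $|\dot\gamma|=\ell$, and a
parallel orthonormal frame $(e_i)_{i=1}^d$ along $\gamma$. For $w\in\R^d$ and
$r\in[0,1]$ set
\[
\varphi(r):=\min\{1,(1+\ell)r\},\qquad
\gamma_w(r):=\exp_{\gamma(r)}\Bigl(\varphi(r)\sum_{i=1}^d w_ie_i(r)\Bigr).
\]
For small $w$, the curve $\gamma_w$ joins $o$ to the point with normal
coordinates $w$ at $x_0$. In these coordinates define
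\[
\EE(t,w):=\int_0^1|\dot\gamma_w(r)|_{g(t)}^2\,dr .
\]
This function is smooth, because the integrand is smooth in $(t,w,r)$ on each
of the at most two closed intervals where $\varphi$ is affine. The
Cauchy--Schwarz inequality gives $\EE\ge\rho^2$, and $\EE(z_0)=\ell^2$.

Fix $i$ and put $c(a,r):=\exp_{\gamma(r)}(a\varphi(r)e_i(r))$. Since
$\nabla_a\partial_ac=0$, we have at $a=0$
\[
\frac12\,\partial_a^2|\partial_rc|^2
=|\nabla_r\partial_ac|^2+\langle\nabla_a\nabla_r\partial_ac,\partial_rc\rangle
=\dot\varphi^2-\varphi^2\langle R(e_i,\dot\gamma)\dot\gamma,e_i\rangle .
\]
Integrate over $r$ and sum over $i$. As $\Delta=\sum_i\partial_{w_i}^2$ at
$w=0$, and $\int_0^1\dot\varphi^2\,dr=1+\ell$, we obtain
\begin{equation}\label{LE}
\LL\EE(z_0)=(1+\ell)\,d
+\int_0^1\Bigl(\frac{\partial g}{\partial t}-\varphi^2\Ric\Bigr)
(\dot\gamma,\dot\gamma)\,dr .
\end{equation}
By \eqref{super} the integrand is at most
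$(1-\varphi^2)\Ric(\dot\gamma,\dot\gamma)$. This vanishes where $\varphi=1$.
Where $\varphi<1$ it is at most $K\ell^2$, because there
$\rho(t_0,\gamma(r))=r\ell<1$. Therefore
\[
\LL\EE(z_0)\le(1+\ell)\,d+K\ell^2<C(1+\ell^2). \tag*{$\Box$}
\]

\section{Proof of Theorem~\ref{main}: The explosion probability vanishes}
\label{sec:main}

Fix $\varepsilon>0$ and let $V:=\varepsilon e^{-Ct}(1+\rho^2)$, with $C$ from
Theorem~\ref{barrier}. Since $\varepsilon$ is arbitrary, it is enough to prove
$p\le V$. Suppose instead that
\[
m:=\sup(p-V)>0,
\]
and choose points $z_n$ with $(p-V)(z_n)\to m$. Since $p\le1$, the values
$\rho(z_n)$ are bounded. By Lemma~\ref{compact} we may assume that
$z_n\to z_0=(t_0,x_0)$, and then $V(z_0)\le\liminf V(z_n)$.

Take $\EE$ from Theorem~\ref{barrier} and coordinates $w$ centred at $x_0$,
and put
\[
q:=(t-t_0)^2+|w|^4,\qquad h:=\varepsilon e^{-Ct}(1+\EE)+q .
\]
Then $h\ge V+q$ and $h(z_0)=V(z_0)$. Moreover $\LL h(z_0)<0$, since
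$\LL q(z_0)=0$. Choose $\delta\in(0,m)$ so small that $N:=\{q\le\delta\}$ is a
compact neighbourhood of $z_0$ in the domain of $h$, with $\LL h\le0$ on $N$.

On $\partial N$ we have $q=\delta$, and hence
\[
p\le m+V\le m-\delta+h .
\]
The bound $p\le m-\delta+h$ also holds on $N\cap\{t=T\}$, where $p=0$. So it
holds at $Y_\sigma$ for every starting point in $N$. For large $n$,
\eqref{markov} and \eqref{ito} now give
\[
p(z_n)=E^{z_n}[p(Y_\sigma)]
\le m-\delta+E^{z_n}[h(Y_\sigma)]
\le m-\delta+h(z_n).
\]
Subtract $V(z_n)$ and let $n\to\infty$. Because
$h(z_n)\to V(z_0)\le\liminf V(z_n)$, we get $m\le m-\delta$, a contradiction.
\hfill$\Box$

\section{Extension to diffusions with drift}\label{drift}

Let $Z(t)$ be a vector field on $M$, smooth on $[0,T]\times M$. The same proof
applies to the generator $\frac12\Delta_{g(t)}+Z(t)$. We state the case of a
constant lower bound; for bounds depending on $\rho$ see
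\cite[Section~6]{kp} and \cite{kuwada}.

\begin{theorem}
Suppose that for some $\kappa\ge0$, all $t\in[0,T]$ and all $\xi\in TM$,
\[
\frac{\partial g}{\partial t}(\xi,\xi)+2\langle\nabla_\xi Z,\xi\rangle
\le\Ric(\xi,\xi)+\kappa|\xi|^2,
\]
where all terms refer to $g(t)$. Then the diffusion generated by
$\frac12\Delta_{g(t)}+Z(t)$ almost surely exists up to and including time $T$.
\end{theorem}

\begin{proof}
Take $\EE$ as in Section~\ref{sec:barrier}. At $z_0$ we have
$\partial_{w_i}\EE=2\int_0^1\dot\varphi\,\langle e_i,\dot\gamma\rangle\,dr
=2\langle e_i(1),\dot\gamma(1)\rangle$, so
\[
Z\EE(z_0)=2\langle Z,\dot\gamma(1)\rangle
=2\langle Z,\dot\gamma(0)\rangle
+2\int_0^1\langle\nabla_{\dot\gamma}Z,\dot\gamma\rangle\,dr .
\]
Add this to \eqref{LE} and put $A:=\max_t|Z(t,o)|_{g(t)}$. Estimating as
before,
\[
(\LL+Z)\EE(z_0)\le(1+\ell)\,d+(K+\kappa)\ell^2+2A\ell
<(2d+K+\kappa+A)(1+\ell^2).
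\]
Thus Theorem~\ref{barrier} holds for $\LL+Z$, and Section~\ref{sec:main}
applies with $\LL+Z$ in place of $\LL$.
\end{proof}

\end{document}
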